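\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage[authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Bad Controls and Compounding Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decision makers estimate the effect of an action from data generated by their peers, who control for different variables. Spiegler showed that when the sets of controls are nested, the equilibrium cost of the resulting mistakes is at most $\gamma(1-\gamma)$, where $\gamma$ is the share of agents who intrinsically prefer the action. His result assumes that covariates are unrelated to the outcome given preferences, and that agents observe every variable they control for. We settle whether either assumption can be dropped: neither can. Without the first, we find the exact worst case for every $\gamma$ and every number of types. With many types and small $\gamma$, it equals $(1-\gamma)/(1+\ln(1/\gamma))$. Without the second, the worst case is asymptotically $\gamma\ln(1/\gamma)$. Without both, it equals one for every $\gamma\in(0,1)$, although it is zero at $\gamma=0$.
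\end{abstract}

\section{Introduction}

People often evaluate a diet, a degree or a business practice by comparing those who adopted it with those who did not. Some make the comparison in the population at large, while others restrict it to people who resemble them. All of them risk mistaking selection for a causal effect. Moreover, when they act on their conclusions, they change the data that others will consult. This paper asks how costly their mistakes can be once this feedback has run its course.

The question is due to \cite{S23,S25}. In his model, an agent chooses between two actions, neither of which affects the outcome he cares about. He has an intrinsic taste for one action, and abandons it only if the data suggest that the other produces sufficiently better outcomes. Agents come in several \textit{data types}, which differ in the variables they control for. Spiegler's central finding is that equilibrium protects agents when these types are \textit{ordered}, so that each type controls for whatever the types below him condition on. If all agents have the same taste, nobody errs. If a share $\gamma$ prefers one action and the rest prefer the other, the expected loss is at most $\gamma(1-\gamma)$, on a scale whose maximum is one.

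The second result carries two restrictions. The outcome must be independent of the covariates given the agent's taste. In addition, types must be \textit{simple}: they cannot adjust for a variable, such as a genetic trait, whose value in their own case they do not know. The first restriction is especially demanding, because the usual reason to control for a variable is that it predicts the outcome. Spiegler describes his characterization as partial, and it leaves open how much protection an ordered population enjoys when the restrictions fail.

The mechanism behind our answer is easy to describe. Suppose that a few unusually healthy people enjoy taking a useless supplement. A careful agent, who compares only people in a narrow demographic group, sees that users are healthier and joins them. His mistake dilutes the correlation \textit{within} the group, and this limits the number of careful agents who can be misled. Yet if the group is healthier than the population around it, the same mistake strengthens the correlation \textit{across} groups. A less careful agent now sees a larger body of healthy users, which can sustain a larger body of imitators. The process repeats at each level of sophistication.

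We obtain three main results. First, for $n$ simple ordered types and an unrestricted outcome, the worst-case loss is exactly
\[
\max_{0<q\leq\min\{\gamma,1-\gamma\}}\ \frac{1-q}{1+n(q^{-1/n}-1)}.
\]
This equals $\gamma(1-\gamma)$ when $n=1$ and is strictly larger otherwise. At $\gamma=0.01$ it is about $0.01$ with one type and $0.05$ with two, and it approaches $0.177$ as types multiply.

Second, when types may also adjust for variables they do not observe, the worst case over all $\gamma$ is exactly $n(n+1)^{-1-1/n}$. Making one taste rare helps no more than removing a single type. In particular, the zero-loss result for identical tastes does not survive the slightest heterogeneity.

Finally, when we keep the restriction on outcomes and allow adjustment, errors add up across types instead of multiplying. The table reports the worst case over any number of ordered types, for small $\gamma>0$. The upper-left entry is Spiegler's.
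\[
\begin{array}{l|cc}
 & \text{restricted outcome} & \text{unrestricted outcome}\\ \hline
\text{simple types} & \gamma(1-\gamma) & (1-\gamma)/(1+\ln(1/\gamma))\\
\text{general types} & \sim\gamma\ln(1/\gamma) & 1
\end{array}
\]

\section{A Model}

We use the formulation in \cite{S23}.\medskip

\noindent\textit{Actions and outcomes}

\noindent An agent has a taste $t\in\{0,1\}$ and a vector $x=(x_1,\ldots,x_K)$ of exogenous covariates, each taking finitely many values. He chooses an action $a\in\{0,1\}$ and obtains an outcome $y\in\{0,1\}$. His payoff is $y-c\cdot\mathbf{1}[a\neq t]$, where $c\in(0,1)$. The action has no effect on the outcome, so the joint distribution is
\[
p(t,x,a,y)=p(t,x)\,p(a\mid t,x)\,p(y\mid t,x).
\]
Only the middle factor is endogenous. Let $\gamma=p(t=1)$ and $g=\min\{\gamma,1-\gamma\}$. We assume $g>0$ unless stated otherwise.\medskip

\noindent\textit{Data types}

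\noindent There are $n$ data types. Type $k$ has probability $\lambda_k>0$, independently of $(t,x,y)$, and is described by sets $C_k\subseteq D_k\subseteq\{1,\ldots,K\}$. He \textit{conditions} on the covariates in $C_k$, whose values he observes, and \textit{adjusts} for those in $D_k\setminus C_k$. He is \textit{simple} if $C_k=D_k$. For a set $M$ of indices, an $M$\textit{-cell} is a positive-probability event that fixes the value of $x_M$. A strategy gives the probability $\sigma_{t,k}(a\mid H)$ that type $k$ with taste $t$ plays $a$ in the $C_k$-cell $H$. Averaging over types yields $p(a\mid t,x)$.

\begin{definition}[Ordered Types]
The types are ordered if they can be labeled so that $C_j\subseteq D_k$ whenever $j\leq k$.
\end{definition}

For simple types, this means that the sets of controls are nested. For general types, Spiegler says that $k$ dominates $j$ if $D_k\supseteq C_j$, and requires this relation to be complete and quasitransitive. That condition implies ours \citep[Lemma 1]{S23}. Conversely, domination is a linear order in all our examples with ordered types. Our results therefore hold under either definition.\medskip

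\noindent\textit{Estimated effects}

\noindent For an event $B$, let $d(B)=E[y\mid a=1,B]-E[y\mid a=0,B]$. In the $C_k$-cell $H$, type $k$ estimates the effect of switching from $a=0$ to $a=1$ by
\[
\Delta_k(H)=\sum_{B}p(B\mid H)\,d(B),
\]
where the sum is over the $D_k$-cells contained in $H$.\medskip

\noindent\textit{Equilibrium}

\begin{definition}[Equilibrium]\label{def:eq}
A strategy profile is an $\varepsilon$-equilibrium if, for every type $k$, taste $t$ and $C_k$-cell $H$:
\begin{itemize}
\item[$(i)$] both actions have positive probability in every $D_k$-cell;
\item[$(ii)$] $\sigma_{t,k}(a\mid H)>\varepsilon$ only if $a$ maximizes $a\Delta_k(H)-c\cdot\mathbf{1}[a\neq t]$;
\item[$(iii)$] $\sigma_{1,k}(1\mid H)\geq\sigma_{0,k}(1\mid H)$.
\end{itemize}
An equilibrium is a limit of $\varepsilon$-equilibria as $\varepsilon\rightarrow0$. Its loss is $c\cdot p(a\neq t)$.
\end{definition}

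Exact best replies always satisfy $(iii)$, so this condition constrains only trembles. It is not stated in \cite{S23}, but Section 6 shows that the bound $\gamma(1-\gamma)$ itself requires a convention of this kind. Our examples use pure strategies with the following \textit{standard trembles}: an agent who is prescribed $a\neq t$ deviates with probability $\varepsilon$, and an agent who is prescribed $a=t$ deviates with probability $\varepsilon^2$.

Given $n$, $\gamma$ and a class of environments, the \textit{worst-case loss} is the supremum of the loss over all remaining primitives in the class (including $c$, $\lambda$ and the sets of controls) and all equilibria. The benchmark results for ordered types are as follows \citep{S23}. The loss is zero if $\gamma=0$. It is at most $\gamma(1-\gamma)$ if all types are simple and $y\perp x\mid t$.

\section{Two Data Types}

One binary covariate suffices to break the benchmark bound. We work through this case in the text, and prove the general results in the Appendix.

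\begin{proposition}\label{prop:two}
Let $\gamma=1/4$. With two simple ordered types, the equilibrium loss can be arbitrarily close to $1/4$, whereas $\gamma(1-\gamma)=3/16$.
\end{proposition}

\begin{proof}
Let $c<1/3$, and consider the following population:
\[
\begin{array}{cccc}
t & x & p(t,x) & p(y=1\mid t,x)\\ \hline
1 & 1 & 1/4 & 1\\
0 & 1 & 1/4 & 1/3\\
0 & 0 & 1/2 & 0
\end{array}
\]
Type 1 has no controls and always plays $a=1$. Type 2, whose share is $\eta$, conditions on $x$. He plays $a=1$ when $x=1$ and $a=t$ when $x=0$. Apply the standard trembles and let $\varepsilon\rightarrow0$.

When $x=0$ the outcome is constant, so type 2 estimates a zero effect. When $x=1$, the mean outcome tends to $2/3$ among those who play $a=1$. It tends to $1/3$ among those who play $a=0$, since almost all of them have $t=0$. Thus type 2's estimate tends to $1/3>c$. In the whole population, almost everyone who plays $a=0$ has $x=0$. Hence type 1's estimate tends to $(1/3)/(1-\eta/2)>c$.

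All prescribed actions are therefore strict best replies for small $\varepsilon$. The loss is $c(3/4-\eta/2)$. Now let $\eta\rightarrow0$ and $c\rightarrow1/3$.
\end{proof}

Type 2 is rare, but he matters. Without him, type 1 would compare the population mean $1/3$ with $E[y\mid t=0]=1/9$, and would estimate an effect of only $2/9$. The agents who remain with $a=0$ are of type 2, and this type's mistake removes the better outcomes from their ranks.

\section{Nested Controls}

We now allow any number of simple types. For $q\in(0,1)$, define
\[
c_n(q)=\frac{1}{1+n(q^{-1/n}-1)}.
\]
This is an increasing bijection of $(0,1)$ onto itself.

\begin{proposition}\label{prop:simple}
Suppose there are $n$ simple ordered types.
\begin{itemize}
\item[$(i)$] In every equilibrium, each action $b$ that is taken with positive probability satisfies
\[
p(t=b\mid a=b)\geq\left(1+\frac{1-c}{nc}\right)^{-n}.
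\]
\item[$(ii)$] The worst-case loss is $\max_{0<q\leq g}\,(1-q)\,c_n(q)$.
\end{itemize}
\end{proposition}

Since $c_1(q)=q$ and $c_n(q)$ is strictly increasing in $n$, the bound $\gamma(1-\gamma)$ fails for every $n\geq2$ and every $\gamma\in(0,1)$. For fixed $n$, the worst-case loss is asymptotic to $g^{1/n}/n$ as $g\rightarrow0$.

To understand the formula, follow the pool of agents who play $a=1$, starting with those who like this action and adding the mistakes of types $n,n-1,\ldots,1$. A type joins only if the enlarged pool outperforms those who stay out by at least $c$. Multiplying the pool's size by $R$ therefore lowers its mean outcome by at least $c(R-1)$. The mean starts no higher than $1$ and must end no lower than $c$. Thus the $n$ types share a budget of $1-c$, and the product of their growth factors is largest when they split it equally. The proof must also handle pools that merge across cells and types who err in opposite directions. A convex potential function takes care of both.

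The budget does not grow with $n$, so some protection remains however many types there are. Let $q^*\approx0.318$ be the solution of $1/q+\ln q=2$ in $(0,1)$.

\begin{corollary}\label{cor:many}
Over all finite collections of simple ordered types, the worst-case loss is
\[
\frac{1-g}{1+\ln(1/g)}\quad\text{if }g\leq q^*,\qquad\text{and}\qquad q^*\quad\text{otherwise}.
\]
\end{corollary}

The maximum over $\gamma$ thus rises only from $1/4$ to about $0.318$. The large change occurs when one taste is rare, because the loss now vanishes at a logarithmic rate instead of a linear one.

\section{Adjusting without Conditioning}

This section drops the assumption that types are simple.

\subsection{Unrestricted Outcomes}

Let
\[
V_n=\max_{0\leq c\leq1}c(1-c^n)=n(n+1)^{-1-1/n}.
\]
Thus $V_1=1/4$, $V_2\approx0.385$ and $V_n\rightarrow1$.

\begin{proposition}\label{prop:general}
Suppose there are $n$ ordered types.
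\begin{itemize}
\item[$(i)$] In every equilibrium, $p(a=t)\geq c^n$. Hence the loss is at most $V_n$.
\item[$(ii)$] If $g\geq1/(n+1)$, the worst-case loss is exactly $V_n$.
\item[$(iii)$] If $n\geq2$, the worst-case loss is at least $V_{n-1}$ for every $\gamma\in(0,1)$.
\end{itemize}
Consequently, the worst-case loss over all finite collections of ordered types is $1$ for every $\gamma\in(0,1)$.
\end{proposition}

Adjustment removes the common budget. A type who adjusts can find a large effect in one stratum and none in another, and act on the average in both. If the second stratum has excellent outcomes, he enlarges the pool without lowering its mean. Each type can then multiply the pool by $1/c$.

Part $(iii)$ shows that the worst case is discontinuous in $\gamma$. With two ordered types it is zero at $\gamma=0$ and at least $1/4$ at every $\gamma\in(0,1)$. The reason is that adjustment weights a stratum by its size, however few of its members take the action. A handful of agents can thus determine the estimate for a large stratum.

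\subsection{Restricted Outcomes}

Now restore the assumption that $y\perp x\mid t$. Let $L_n(\gamma)$ be the worst-case loss with $n$ ordered types under this assumption.

\begin{proposition}\label{prop:restricted}
We have $L_n(\gamma)\leq g\cdot\min\{n,\,1+\ln(1/g)\}$. Both terms are asymptotically tight:
\[
\lim_{\gamma\rightarrow0}\frac{L_n(\gamma)}{\gamma}=n,\qquad
\lim_{\gamma\rightarrow0}\frac{\sup_nL_n(\gamma)}{\gamma\ln(1/\gamma)}=1.
\]
\end{proposition}

Here imitators never have better outcomes than the agents they leave behind, so they cannot attract further imitators. Nevertheless, each type may compare the same few enthusiasts with a different stratum, and each comparison can generate a loss of nearly $\gamma$. The bound $\gamma(1-\gamma)$ therefore fails with just two types.

For comparison, we record what happens when types need not be ordered.

\begin{proposition}\label{prop:unordered}
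Suppose $y\perp x\mid t$. Over all finite collections of types, the worst-case loss is $\max\{\gamma,1-\gamma\}$.
\end{proposition}

\cite{S23} obtains this value as a lower bound, using simple types, and poses the upper bound as an open problem. We believe that later versions of his paper settle it for simple types, so we claim only the extension to types who adjust.

\section{Comments on the Assumptions}

\noindent\textit{Trembles}

\noindent Condition $(iii)$ of Definition \ref{def:eq} says that an agent is no more likely to tremble into an action when it is against his taste, in the spirit of \cite{M78}. To see why it is needed, take a single type with no controls, let $y=1-t$, and let everyone play $a=1$. If almost all trembles came from agents with $t=1$, the estimated effect would be $1-\gamma$. The loss could then approach $(1-\gamma)^2$, which exceeds $\gamma(1-\gamma)$ when $\gamma<1/2$. The condition has no bite when both actions are observed in every cell. Our lower bounds remain valid without it.\medskip

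\noindent\textit{Independence of data types}

\noindent Ordering offers no protection if the data type can depend on the covariates. Let $t\equiv0$ and $y=x\in\{0,1\}$, with $p(x=1)$ close to one. Suppose agents with $x=1$ have no controls and play $a=1$, while agents with $x=0$ control for $x$ and play $a=0$. Their estimates are $1$ and $0$, respectively. This is an equilibrium for every $c<1$, and its loss can be arbitrarily close to one.

\section{Related Literature}

The model, the worst-case question and the ordering of types all come from \cite{S23,S25}. So does the method of arguing by induction from the most sophisticated type downward, which he uses to show that errors unravel when tastes are identical. With heterogeneous tastes errors need not unravel, and our contribution is to determine how fast they can grow along the order.

The model belongs to a literature in which agents misinterpret data that their own behavior generates, including \cite{J05}, \cite{E08}, \cite{EP16} and \cite{S16}. \cite{ABT26} survey work on causal misperceptions. \cite{ESW21} carry out a worst-case analysis of the correlations that a misspecified model can produce from exogenous data.

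Three ingredients of our arguments have precedents. \cite{EGS22} compute, layer by layer along nested partitions, how often false political narratives can prevail before they dilute the correlations that sustain them. We use this kind of accounting for pools of agents. The representation of aggregate behavior in the Appendix is a sequence of garblings in the sense of \cite{B53}. Finally, proving a sharp inequality by propagating a suitable convex function along a filtration is a standard method in martingale theory, associated with \cite{B84}.

\section{Conclusion}

When agents differ in sophistication, a mistake that weakens a spurious correlation at one level of aggregation can strengthen it at the next. With nested controls this compounding is limited, and we have found the exact limit. Once agents can adjust for variables they do not observe, ordering their controls gives no guarantee that is uniform in the number of types.

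Two finer questions remain. For fixed $n\geq2$ and $g<1/(n+1)$, Proposition \ref{prop:general} only places the worst case between $V_{n-1}$ and $V_n$. Likewise, Proposition \ref{prop:restricted} is shown to be sharp only as one taste becomes rare.

\section*{Appendix: Proofs}

\noindent\textbf{A sequential representation}\medskip

\noindent Fix a profile that satisfies condition $(iii)$ of Definition \ref{def:eq}. Write
\[
s_k^1=\sigma_{0,k}(1\mid\cdot),\qquad s_k^0=\sigma_{1,k}(0\mid\cdot)
\]
for type $k$'s two error probabilities. They are functions of $x_{C_k}$, and $s_k^0+s_k^1\leq1$. Type $k$ behaves as if he plays $b$ regardless of his taste with probability $s_k^b$, and follows his taste otherwise. Define $W_0=1$ and
\[
W_k=1-\sum_{j\leq k}\lambda_j(s_j^0+s_j^1),\qquad r_k^b=\frac{\lambda_ks_k^b}{W_{k-1}}.
\]
Note that $W_{k-1}\geq\lambda_k>0$ and $1-r_k^0-r_k^1=W_k/W_{k-1}\geq0$.

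Let $z_{n+1}=t$. For $k=n,\ldots,1$, obtain $z_k$ by overwriting $z_{k+1}$ with $b\in\{0,1\}$ with probability $r_k^b$, and keeping it otherwise. Given $x$, these $n$ lotteries are independent of each other and of $(t,y)$. The value of $z_1$ is set by the lowest-indexed stage that overwrites, if there is one. Hence
\[
p(z_1=1\mid t,x,y)=\sum_kW_{k-1}r_k^1+W_nt=\sum_k\lambda_ks_k^1+W_nt=p(a=1\mid t,x).
\]
We may therefore identify $a$ with $z_1$. The joint distribution of all these variables is continuous in the profile.

\begin{lemma}\label{lem:dilution}
Suppose the types are ordered and the profile satisfies conditions $(i)$ and $(iii)$ of Definition \ref{def:eq}. Let $B$ be a $D_k$-cell, and let $v_b=E[y\mid z_{k+1}=b,B]$, defined arbitrarily in $[0,1]$ if the event is null. Then $d(B)=\rho\,(v_1-v_0)$, where
\begin{equation}\label{eq:rho}
0\leq\rho\leq p(z_{k+1}=b\mid a=b,B)\qquad\text{for }b=0,1.
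\end{equation}
If $p(z_k=1,B)>0$, then also $\rho\leq p(z_{k+1}=1\mid z_k=1,B)$.
\end{lemma}

\begin{proof}
Because the types are ordered, $r_j^0$ and $r_j^1$ are constant on $B$ for all $j\leq k$. Thus, conditional on $B$, the sequence $y,z_{k+1},z_k,a$ is a Markov chain, and both $z_k$ and $a$ are stochastically increasing in $z_{k+1}$. The Markov property gives the formula for $d(B)$, with
\begin{align*}
\rho&=p(z_{k+1}=1\mid a=1,B)-p(z_{k+1}=1\mid a=0,B)\\
&=p(z_{k+1}=0\mid a=0,B)-p(z_{k+1}=0\mid a=1,B).
\end{align*}
Monotonicity gives $\rho\geq0$, and (\ref{eq:rho}) follows. Finally, $p(z_{k+1}=1\mid a=1,B)$ is an average of the numbers $p(z_{k+1}=1\mid z_k=b,B)$, and by monotonicity the one with $b=1$ is the largest.
\end{proof}

In each upper-bound proof, we fix an equilibrium and a sequence of $\varepsilon$-equilibria converging to it. Symbols refer to the limit unless we say ``along the sequence.'' If $s_k^1>0$ on a $C_k$-cell $H$, then eventually $\Delta_k(H)\geq c$ along the sequence. If $s_k^0>0$ on $H$, then eventually $\Delta_k(H)\leq-c$. In particular, at most one of $s_k^0$ and $s_k^1$ is positive on $H$. We also use the fact that the model is symmetric under swapping the labels $0$ and $1$ for both $a$ and $t$.\bigskip

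\noindent\textbf{Two devices for constructing equilibria}\medskip

\noindent\textit{Mirroring.} Take an equilibrium of an environment with $p(t=1)=q\leq g$, and form a second copy by swapping the labels of $a$ and $t$. Mix the copies with weights that make $p(t=1)=\gamma$, and let all types condition on a new covariate that identifies the copy. The result is an equilibrium with the same loss. Simple types remain simple, and the domination relation is unchanged.\medskip

\noindent\textit{Ladders.} In a ladder, each agent has an exogenous rank $\ell\in\{0,\ldots,n+1\}$, and $t=\mathbf{1}[\ell=n+1]$. The covariates include $x_j=\mathbf{1}[\ell\geq j]$ for $j=1,\ldots,n$. Type $k$ conditions on $x_1,\ldots,x_k$. He plays $a=1$ in the cell $H_k=\{\ell\geq k\}$ and $a=t$ elsewhere, with standard trembles.

Each of type $k$'s other cells consists of a single rank. There, $a$ is independent of $(x,y)$, so his estimate is zero whatever he adjusts for. The profile is therefore an equilibrium provided that
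\begin{equation}\label{eq:ladder}
\lim_{\varepsilon\rightarrow0}\Delta_k(H_k)>c\qquad\text{for every }k.
\end{equation}

We call the shares \textit{steep} if $\sum_{j>k}\lambda_j=\eta^k$ for $k<n$, where $\eta$ is small. Before trembles, $a=0$ then has probability $\eta^\ell$ at each rank $1\leq\ell<n$. With trembles, it has probability $\varepsilon$ at rank $n$ and $\varepsilon^2$ at rank $n+1$. Consider a cell $B\subseteq H_k$ with $p(B,\ell=k)>0$. As $\varepsilon\rightarrow0$ and then $\eta\rightarrow0$, almost everyone in $B$ plays $a=1$, and almost all who do not have rank $k$. Hence
\begin{equation}\label{eq:steep}
d(B)\rightarrow E[y\mid B]-E[y\mid B,\ell=k].
\end{equation}
\medskip

\noindent\textbf{Proof of Proposition \ref{prop:simple}}\medskip
\setcounter{step}{0}

\noindent For $v\in[0,1]$, let $\varphi_0(v)=1$ and
\[
\varphi_j(v)=\left(1+\frac{1-\max\{v,c\}}{jc}\right)^{-j},\qquad j\geq1.
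\]
Each $\varphi_j$ is nondecreasing and convex. Also $\varphi_{j+1}\leq\varphi_j$, because $(1+u/j)^j$ is nondecreasing in $j$ for $u\geq0$.

\begin{step}
Let $v_0,v_1\in[0,1]$ and $\theta\in(0,1]$ satisfy $\theta(v_1-v_0)\geq c$, and let $v=\theta v_1+(1-\theta)v_0$. Then $\varphi_{j+1}(v)\leq\theta\varphi_j(v_1)$ for every $j\geq0$.
\end{step}

\begin{proof}
We have $v_1\geq v=v_0+\theta(v_1-v_0)\geq c$. Moreover,
\[
v_1-v=(1-\theta)(v_1-v_0)\geq c\,(1/\theta-1).
\]
For $j=0$, this gives $1/\theta\leq1+(1-v)/c$, as required. For $j\geq1$, the inequality of arithmetic and geometric means, applied to $j+1$ factors, gives
\[
\frac{1}{\theta\varphi_j(v_1)}\leq\left(1+\frac{v_1-v}{c}\right)\left(1+\frac{1-v_1}{jc}\right)^j\leq\left(1+\frac{1-v}{(j+1)c}\right)^{j+1}.
\]
The last expression is $1/\varphi_{j+1}(v)$.
\end{proof}

\begin{step}
Set $C_{n+1}=C_n$. For every $k=1,\ldots,n+1$ and every $C_k$-cell $B$,
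\begin{equation}\label{eq:potential}
p(t=1,z_k=1,B)\geq p(z_k=1,B)\,\varphi_{n+1-k}\big(E[y\mid z_k=1,B]\big),
\end{equation}
where the right-hand side is zero if $p(z_k=1,B)=0$.
\end{step}

\begin{proof}
For $k=n+1$ the two sides are equal. Suppose the claim holds for $k+1$, and let $B$ be a $C_k$-cell. Define $v_0$ and $v_1$ as in Lemma \ref{lem:dilution}. Since $B$ is a union of $C_{k+1}$-cells, Jensen's inequality yields
\begin{equation}\label{eq:merged}
p(t=1,z_{k+1}=1,B)\geq p(z_{k+1}=1,B)\,\varphi_{n-k}(v_1).
\end{equation}
Call $\{z_{k+1}=1\}\cap B$ the old pool and $\{z_k=1\}\cap B$ the new pool.

\textit{Case I: $r_k^1=0$ on $B$.} The new pool retains each member of the old pool with the constant probability $1-r_k^0$. Both probabilities in (\ref{eq:merged}) are multiplied by this factor, and the mean outcome is unchanged unless the new pool is null. Since $\varphi_{n+1-k}\leq\varphi_{n-k}$, we obtain (\ref{eq:potential}).

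\textit{Case II: $r_k^1>0$ on $B$.} Then $r_k^0=0$, so the new pool contains the old one. If $p(z_{k+1}=0,B)=0$, the pools coincide and we conclude as in Case I. Otherwise, let $\theta=p(z_{k+1}=1\mid z_k=1,B)$, which is well defined because $r_k^1>0$. Type $k$ is simple, so Lemma \ref{lem:dilution} implies that eventually along the sequence,
\[
c\leq d(B)\leq\theta(v_1-v_0).
\]
In particular $\theta\geq c$ in the limit, so the old pool has positive probability. All three conditioning events are then non-null in the limit, and $\theta(v_1-v_0)\geq c$ holds there too.

The new pool consists of the old pool and a random sample of $\{z_{k+1}=0\}\cap B$. Its probability is $p(z_{k+1}=1,B)/\theta$, and its mean outcome is $\theta v_1+(1-\theta)v_0$. By Step 1, the right-hand side of (\ref{eq:potential}) is at most that of (\ref{eq:merged}). The left-hand side of (\ref{eq:potential}) is at least that of (\ref{eq:merged}).
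\end{proof}

Let $q=(1+(1-c)/(nc))^{-n}$, so that $c=c_n(q)$ and $\varphi_n\geq q$. Summing (\ref{eq:potential}) over the $C_1$-cells gives $p(t=1,a=1)\geq q\,p(a=1)$. By symmetry, the same holds for action $0$. This proves part $(i)$.

\begin{step}
The loss is at most $(1-h)c_n(h)$ for some $h\in(0,g]$.
\end{step}

\begin{proof}
By symmetry, assume $\gamma=g$. Let $e_t$ be the probability of having taste $t$ and playing $a\neq t$, and let $e=e_0+e_1$. Part $(i)$ gives $e\leq1-q$ and $e_0\leq(1/q-1)(g-e_1)$. Since $0\leq e_1\leq g$, the latter implies
\[
e\leq g\cdot\max\{1/q-1,\,1\}.
\]
The function $u/c_n(u)=nu^{1-1/n}-(n-1)u$ has derivative $(n-1)(u^{-1/n}-1)\geq0$ on $(0,1)$. Therefore
\begin{equation}\label{eq:ratio}
h\,c_n(q)\leq q\,c_n(h)\qquad\text{whenever }0<h\leq q.
\end{equation}
If $q\leq g$, take $h=q$ and use $e\leq1-q$. If $g<q\leq1/2$, take $h=g$. Then (\ref{eq:ratio}) gives
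\[
ce\leq c_n(q)\,g\,(1-q)/q\leq(1-g)\,c_n(g).
\]
If $q>1/2$, take $h=\min\{1-q,g\}$. Then $e\leq h<q\leq1-h$, and (\ref{eq:ratio}) gives $ce\leq q\,c_n(h)\leq(1-h)c_n(h)$.
\end{proof}

\begin{step}
For every $h\in(0,g]$, the loss can be arbitrarily close to $(1-h)c_n(h)$.
\end{step}

\begin{proof}
Let $R=h^{-1/n}$ and $\bar{c}=c_n(h)=1/(1+n(R-1))$. Take a ladder with simple types, steep shares, and $p(\ell\geq k)=R^{1-k}$ for $k=1,\ldots,n+1$. Thus rank $0$ is empty and $p(t=1)=h$. Define
\[
w_k=\bar{c}\,(k-1)(R-1)\in[0,1-\bar{c}],\qquad k=1,\ldots,n+1.
\]
Let $y=1$ with probability $w_k$ at each rank $k\leq n$, and with probability one at rank $n+1$.

We claim that $E[y\mid\ell\geq k]=w_k+\bar{c}$. This holds for $k=n+1$ by the definition of $\bar{c}$. If it holds for $k+1$, then
\[
E[y\mid\ell\geq k]=w_k+\frac{w_{k+1}+\bar{c}-w_k}{R}=w_k+\bar{c}.
\]
By (\ref{eq:steep}), $\Delta_k(H_k)\rightarrow\bar{c}$ for every $k$. Hence (\ref{eq:ladder}) holds for any $c<\bar{c}$ and all sufficiently small $\eta$. As $\eta\rightarrow0$, the error probability tends to $1-h$. Let $c\rightarrow\bar{c}$, and use mirroring to obtain $p(t=1)=\gamma$.
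\end{proof}

Steps 3 and 4 prove part $(ii)$. The maximum in its statement exists because $c_n$ is continuous and vanishes as $q\rightarrow0$.\bigskip

\noindent\textbf{Proof of Corollary \ref{cor:many}}\medskip

\noindent As $n$ grows, $n(q^{-1/n}-1)$ decreases to $\ln(1/q)$. Interchanging suprema, the worst-case loss is the supremum of $f(q)=(1-q)/(1-\ln q)$ over $(0,g]$. The derivative of $f$ has the sign of $1/q+\ln q-2$, which is strictly decreasing on $(0,1)$. Thus $f$ has a single peak at $q^*$. There $1-\ln q^*=(1-q^*)/q^*$, so $f(q^*)=q^*$.\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:general}}\medskip
\setcounter{step}{0}

\begin{step}
For every $k\leq n$, $p(z_{k+1}=a)\geq c\cdot p(z_k=a)$.
\end{step}

\begin{proof}
We prove the inequality conditional on each $C_k$-cell $H$. If $s_k^0=s_k^1=0$ on $H$, then $z_k=z_{k+1}$ there, and the inequality is immediate. Otherwise, $|\Delta_k(H)|\geq c$ eventually along the sequence. Averaging (\ref{eq:rho}) over the two actions shows that along the sequence, $|d(B)|\leq\rho\leq p(z_{k+1}=a\mid B)$ for every $D_k$-cell $B$. Averaging over $B\subseteq H$ and passing to the limit, we obtain
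\[
p(z_{k+1}=a\mid H)\geq c\geq c\cdot p(z_k=a\mid H),
\]
as required.
\end{proof}

Since $z_1=a$ and $z_{n+1}=t$, part $(i)$ follows.

\begin{step}
For every $q\in(0,g]$, the loss can be arbitrarily close to $q^{1/n}(1-q)$.
\end{step}

\begin{proof}
Take a ladder with steep shares and $p(\ell\geq k)=q^{(k-1)/n}$ for $k=1,\ldots,n+1$. At each rank $1,\ldots,n$, an exogenous fraction $\kappa$ of agents is \textit{flagged}. Flagged agents have $y=0$, and all others have $y=1$. Type $k$ adjusts for the single covariate
\[
x_k'=\mathbf{1}[\,\ell>k,\text{ or }\ell=k\text{ and the agent is flagged}\,].
\]
This splits $H_k$ into two cells. Where $x_k'=0$, the outcome is constant and $d=0$. In the cell $B=\{x_k'=1\}$, all agents of rank $k$ have $y=0$, so (\ref{eq:steep}) gives $d(B)\rightarrow E[y\mid B]$. Therefore
\[
\Delta_k(H_k)\rightarrow\frac{p(y=1,\ell>k)}{p(\ell\geq k)}\geq(1-\kappa)\,q^{1/n}.
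\]
For any $c<q^{1/n}$, condition (\ref{eq:ladder}) holds if we choose $\kappa$ small and then $\eta$ small. The error probability tends to $1-q$. Mirroring completes the argument.
\end{proof}

Setting $q=1/(n+1)$ proves part $(ii)$.

\begin{step}
If $n\geq2$, the loss can be arbitrarily close to $V_{n-1}$ for every $\gamma\in(0,1)$.
\end{step}

\begin{proof}
Let $q=1/n$ and fix $c<q^{1/(n-1)}$. We modify the previous ladder. Give the set $\{\ell\geq k\}$ mass $q^{(k-2)/(n-1)}$ for $k=2,\ldots,n+1$, give ranks $0$ and $1$ mass $\kappa$ each, and divide all masses by $1+2\kappa$. Tastes and outcomes are as follows.
\begin{itemize}
\item At rank $0$, $t=1$ and $y=0$. At rank $1$, $t=0$ and $y=0$.
\item At ranks $2,\ldots,n$, $t=0$, and flags and outcomes are as in Step 2.
\item At rank $n+1$, $t=1$ with probability $\kappa^2$, and $y=t$.
\end{itemize}
Let $x^*=\mathbf{1}[\ell\in\{0,n+1\}]$. Type 1 is simple and conditions only on $x^*$. He plays $a=1$ if $x^*=0$ and $a=t$ otherwise. Each type $k\geq2$ conditions and plays as in a ladder, and adjusts for $x^*$ and $x_k'$. The types are ordered, and we keep the steep shares.

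Behavior at ranks $1,\ldots,n$ is unchanged, so (\ref{eq:steep}) still applies to cells contained in these ranks. At ranks $0$ and $n+1$, the probability that $a=t$ tends to one. All limits below take $\varepsilon\rightarrow0$ and then $\eta\rightarrow0$, with $\kappa$ fixed.

Consider a type $k\geq2$. Outside $H_k$ his estimate is zero, as before. Within $H_k$, rank $n+1$ is now a separate $D_k$-cell, in which $d\rightarrow1$. The other two cells are treated as in Step 2. Hence
\[
\Delta_k(H_k)\rightarrow\frac{p(\ell=n+1)+p(y=1,\,k<\ell\leq n)}{p(\ell\geq k)}\geq(1-\kappa)\,q^{1/(n-1)}.
\]
For type 1,
\[
\Delta_1(x^*=0)\rightarrow\frac{(1-\kappa)(1-q)}{1-q+\kappa},\qquad
\Delta_1(x^*=1)\rightarrow\frac{\kappa^2q}{\kappa^2q+\kappa}.
\]
For small $\kappa$, the first two of these three limits exceed $c$, and the third lies in $(0,c)$. The profile is therefore an equilibrium when $\eta$ is small.

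The error probability tends to $(1-q+\kappa)/(1+2\kappa)$. Since $p(t=1)\leq2\kappa$, mirroring applies once $2\kappa\leq g$. Letting $\kappa\rightarrow0$ and then $c\rightarrow q^{1/(n-1)}$, the loss approaches $q^{1/(n-1)}(1-q)=V_{n-1}$.
\end{proof}
\medskip

\noindent\textbf{Proof of Proposition \ref{prop:restricted}}\medskip
\setcounter{step}{0}

\noindent For the upper bound, choose labels so that $\delta=E[y\mid t=1]-E[y\mid t=0]\geq0$. Since $y\perp x\mid t$, along the sequence every $D_k$-cell $B$ satisfies
\begin{equation}\label{eq:taste}
d(B)=\delta\,[\,p(t=1\mid a=1,B)-p(t=1\mid a=0,B)\,]\leq p(t=1\mid a=1,B).
\end{equation}

\begin{step}
For every $k$, $s_k^0\equiv0$.
\end{step}

\begin{proof}
Suppose the claim holds for all $j>k$, which is vacuous when $k=n$. Then $z_{k+1}\geq t$ almost surely. Assume that $s_k^0>0$ on a $C_k$-cell $H$, and let $B\subseteq H$ be a $D_k$-cell. Then $p(a=0,B)>0$.

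Apply Lemma \ref{lem:dilution} along the sequence. If $p(z_{k+1}=0,B)=0$ in the limit, then $\rho\rightarrow0$ by (\ref{eq:rho}). Otherwise $v_0\rightarrow E[y\mid t=0]$, while $v_1\geq E[y\mid t=0]$ whenever $\rho>0$. In both cases $\liminf d(B)\geq0$. This contradicts $\Delta_k(H)\leq-c$.
\end{proof}

\begin{step}
The loss is at most $g\cdot\min\{n,1+\ln(1/g)\}$.
\end{step}

\begin{proof}
By Step 1, only agents with $t=0$ err, so the loss is at most $1-\gamma$. This suffices if $g=1-\gamma$. Assume, then, that $g=\gamma$.

Let $u_k=\lambda_ks_k^1$, $U_k=\sum_{j\leq k}u_j$ and $\gamma_k=p(t=1\mid x_{D_k})$. The variables $U_{k-1}$, $U_k$ and $\gamma_k$ are all functions of $x_{D_k}$. In a $D_k$-cell $B$ where $u_k>0$, we have $p(a=1\mid B)\geq U_k>0$. By (\ref{eq:taste}), $\limsup d(B)\leq\min\{1,\gamma_k/U_k\}$. Now multiply the inequality $c\leq\Delta_k(H)$ by $u_kp(H)$, sum over the $C_k$-cells where $u_k>0$, and pass to the limit:
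\[
c\,E[u_k]\leq E\big[u_k\min\{1,\gamma_k/U_k\}\big],
\]
where the integrand is zero when $u_k=0$. The loss is $c\,E[(1-t)U_n]\leq c\sum_kE[u_k]$.

Since $u_k\leq U_k$, the right-hand side of the display is at most $E[\gamma_k]=\gamma$. This gives the bound $n\gamma$. The same right-hand side is also at most
\[
E\int_{U_{k-1}}^{U_k}\left(\mathbf{1}[s\leq\gamma]+\frac{\gamma_k}{s}\,\mathbf{1}[s>\gamma]\right)ds.
\]
The limits of integration are functions of $x_{D_k}$, so we may replace $\gamma_k$ with $t$ without changing the expectation. Summing over $k$ and using $U_n\leq1$ gives the bound $\gamma+\gamma\ln(1/\gamma)$.
\end{proof}

\begin{step}
Let $R>1$ and $\beta>0$. If $\gamma\,(1+\beta R^n/(R-1))\leq1$, then
\[
L_n(\gamma)\geq n\gamma\left(1-\frac1R\right)\frac{\beta}{1+\beta}.
\]
\end{step}

\begin{proof}
Take a ladder with $y=t$ and shares given by $\sum_{j\leq k}\lambda_j=R^{k-n}$ for $k=1,\ldots,n$. Rank $n+1$ has probability $\gamma$, and rank $k\in\{1,\ldots,n\}$ has probability $m_k=\beta\gamma R^{n-k}$. Rank $0$ has the remaining probability, which is nonnegative by hypothesis. Type $k$ adjusts for the single covariate $\mathbf{1}[\ell\in\{k,n+1\}]$.

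At each rank $k\in\{1,\ldots,n\}$, the agents who play $a=1$ have mass $\beta\gamma$. As $\varepsilon\rightarrow0$, we therefore have $d\rightarrow1/(1+\beta)$ in the cell $\{\ell\in\{k,n+1\}\}$. In the rest of $H_k$ the outcome is constant. Hence
\[
\lim_{\varepsilon\rightarrow0}\Delta_k(H_k)=\frac{m_k+\gamma}{\sum_{j=k}^nm_j+\gamma}\cdot\frac{1}{1+\beta}>\frac{1-1/R}{1+\beta}.
\]
Let $c$ be the last expression. Then (\ref{eq:ladder}) holds, and the loss is $c\,n\beta\gamma$.
\end{proof}

For fixed $n$, $R$ and $\beta$, the hypothesis of Step 3 holds for all small $\gamma$. Since $R$ and $\beta$ can be arbitrarily large, Steps 2 and 3 give $L_n(\gamma)/\gamma\rightarrow n$.

Next fix $R$ and $\beta$, and for small $\gamma$ take the largest $n$ that satisfies the hypothesis. Then $n=\ln(1/\gamma)/\ln R+O(1)$, so
\[
\liminf_{\gamma\rightarrow0}\frac{\sup_nL_n(\gamma)}{\gamma\ln(1/\gamma)}\geq\frac{1-1/R}{\ln R}\cdot\frac{\beta}{1+\beta}.
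\]
The right-hand side tends to one as $R\rightarrow1$ and $\beta\rightarrow\infty$. Step 2 supplies the matching upper bound.\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:unordered}}\medskip

\noindent Choose labels so that $\delta\geq0$. Inequality (\ref{eq:taste}) does not use the ordering of types, and it implies $d(B)\leq1-p(t=0,a=1\mid B)$ along the sequence. Thus, in the limit, every $C_k$-cell $H$ on which $s_k^1>0$ satisfies $p(t=0,a=1\mid H)\leq1-c$.

Let $u=\sum_k\lambda_ks_k^1$, which is the probability that an agent with $t=0$ plays $a=1$, given $x$. Multiplying the last inequality by $\lambda_ks_k^1p(H)$ and summing over $H$ and $k$ gives
\[
E[(1-t)u^2]\leq(1-c)E[u].
\]
Let $e_0=E[(1-t)u]$ and $m=p(t=1,a=1)$. Condition $(iii)$ of Definition \ref{def:eq} implies $m\geq E[tu]$. By the Cauchy--Schwarz inequality,
\[
e_0^2-m^2\leq e_0^2\leq(1-\gamma)\,E[(1-t)u^2]\leq(1-\gamma)(1-c)(e_0+m).
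\]
It follows that $e_0-m\leq(1-\gamma)(1-c)$. The loss is therefore
\[
c\,(e_0+\gamma-m)\leq c\gamma+(1-c)(1-\gamma)\leq\max\{\gamma,1-\gamma\}.
\]

For completeness, we verify Spiegler's lower bound under Definition \ref{def:eq}. Let $y=t$. There are two equally likely simple types, and type $k$ conditions only on $x_k\in\{0,1,2\}$. Agents with $t=1$ have $x=(0,0)$ with mass $\gamma-\kappa$ and $x=(1,1)$ with mass $\kappa$. Agents with $t=0$ have $x=(0,1)$ and $x=(1,0)$ with mass $\kappa^2$ each, and $x=(2,2)$ otherwise. Type $k$ plays $a=x_k$ if $x_k\in\{0,1\}$ and $a=t$ otherwise, with standard trembles.

As $\varepsilon\rightarrow0$ and then $\kappa\rightarrow0$, type $k$'s estimates at $x_k=0,1,2$ tend to $-1$, $1$ and $0$, respectively. Hence the profile is an equilibrium for any $c<1$ when $\kappa$ is small, and the loss can approach $\gamma$. Swapping labels gives $1-\gamma$.

\end{document}
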